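# Sharp error estimates of a Petrov–Galerkin discretization with nonuniform temporal grids for fractional wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A low-order Petrov–Galerkin (PG) discretization is studied for fractional wave equations of order $1<\alpha<2$ with initial value in $D(A^\nu)$, $0\le\nu\le1$. A maximum-norm error estimate is proved on arbitrary temporal grids. On the graded grid $t_j=(j/J)^\sigma T$ it gives the rate $J^{-\min\{\sigma\alpha\nu,\,3-\alpha\}}$ for all $\sigma\ge1$. This rate is sharp, and it settles the case $0<\nu\le1/2$ left open by Li, Wang and Xie. On graded grids the worst-case error is moreover determined, up to constant factors, at every node.

**Keywords:** fractional wave equation, nonsmooth data, nonuniform temporal grid, sharp error estimate

## 1 Introduction

Let $A$ be a positive self-adjoint operator with compact inverse on a separable Hilbert space $X$, and fix $1<\alpha<2$ and $T>0$. The subject of this paper is the fractional wave equation with zero initial velocity,
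$$
\mathrm D_{0+}^\alpha(u-u_0)(t)+Au(t)=0,\qquad 0<t\le T, \tag{1.1}
$$
where $u_0\in X$ and $\mathrm D_{0+}^\alpha$ is the Riemann–Liouville derivative. We discretize it with continuous piecewise linear trial functions and piecewise constant test functions.

On uniform grids this PG method is a variant of the L1 scheme of Sun and Wu [14]. Luo, Li and Xie [9] analyzed it for nonsmooth source terms. For nonsmooth initial values, Li, Wang and Xie [7] obtained order $3-\alpha$ at positive times, provided that $\tau^\alpha/h_{\min}^2$ is bounded, where $\tau$ is the time step and $h_{\min}$ the smallest spatial mesh size.

Several other schemes have been analyzed on nonuniform grids. McLean and Mustapha [10] treated an integro-differential form of (1.1). Shen, Stynes and Sun [13] and Sun, Chen and Zhao [15] studied a modified L1 scheme for weakly singular solutions. Cen, Ou and Vong [1] used a symmetric order reduction, with $u_0\in H^2\cap H_0^1$ in their $L^2$ estimate.

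For the PG method on the graded grid $t_j=(j/J)^\sigma T$, the best result known to us is [8, Theorem 4.1]:
$$
\max_{m}\|(u-U)(t_m)\|_X\le CJ^{\alpha-3}\|u_0\|_{D(A^\nu)}
\quad\text{if}\quad \frac12<\nu\le1,\quad \sigma>\frac{3-\alpha}{\alpha(\nu-1/2)}. \tag{1.2}
$$
The range $0<\nu\le1/2$ is posed there as an open problem.

In this paper we prove the following for all $0\le\nu\le1$. Write $\tau_j=t_j-t_{j-1}$ and $S_m=\sum_{j\le m}\tau_j^{-\alpha}$.

- On every grid, the $L^\infty(0,T;X)$ error is at most $C_\alpha\max_j(\tau_j/t_j)^{3-\alpha}t_j^{\alpha\nu}\,\|u_0\|_{D(A^\nu)}$ (Theorem 3.1).
- On every grid, the worst-case error at $t_m$ for $\|u_0\|_{D(A^\nu)}=1$ is at least $c_\alpha(t_m^{\alpha\nu}m^{\alpha-3}+S_m^{-\nu})$ (Theorem 4.1).
- On graded grids this lower bound is attained at every node, for every $\sigma\ge1$ (Theorem 5.1).

In particular, the estimate in (1.2) holds uniformly in $A$ if and only if $\sigma\alpha\nu\ge3-\alpha$.

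From [8] we take the idea of splitting the error by a projection and bounding the remainder by an energy estimate. Our projection uses a truncated kernel that depends on the eigenvalue, and this removes the loss of $A^{1/2}$ in (1.2). The projection error is controlled by barrier functions, a technique developed for subdiffusion by Kopteva [5] and Kopteva and Meng [6]. The nodal estimate also requires a bound for the damping of high frequencies (Lemma 5.1).

Section 2 fixes the notation. Sections 3 and 4 give upper and lower bounds on arbitrary grids, Section 5 treats the nodal error on graded grids, and Section 6 concludes. The appendix collects some fractional Sobolev inequalities.

## 2 Preliminaries

Put $\gamma:=\alpha-1$. We write $\langle v,w\rangle_{(a,b)}=\int_a^bvw$ and $(v*w)(t)=\int_0^tv(t-s)w(s)\,ds$. The positive constants $c$ and $C$ depend only on $\alpha$ unless stated otherwise, and $f\asymp g$ means $cg\le f\le Cg$.

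**Fractional calculus operators.** Let $\omega(t):=t^{-\gamma}/\Gamma(1-\gamma)$ and $\mathrm D_{0+}^\gamma v:=(\omega*v)'$. The operator $\mathrm D_{b-}^\gamma$ is the mirror image of $\mathrm D_{0+}^\gamma$ under $t\mapsto b-t$. For a step function $v$ on $(0,b)$, extended by zero, set
$$
[v]^2:=\int_{\mathbb R}\int_{\mathbb R}\frac{|v(t)-v(s)|^2}{|t-s|^{1+\gamma}}\,ds\,dt .
$$

**Solution theory.** Let $(\lambda_n,\phi_n)_{n\ge0}$ be the orthonormal eigenpairs of $A$, in nondecreasing order, and let $\|v\|_{D(A^\nu)}:=\|A^\nu v\|_X$. The solution of (1.1) is [12]
$$
u=\sum_n y_{\lambda_n}(u_0,\phi_n)_X\phi_n,\qquad y_\lambda(t):=E_{\alpha,1}(-\lambda t^\alpha),
$$
where $E_{\alpha,\beta}$ is the Mittag-Leffler function. Here $\mathrm D_{0+}^\gamma y_\lambda'+\lambda y_\lambda=0$, $y_\lambda(0)=1$ and $y_\lambda'(0)=0$.

For $y:=y_1$ we have $y'=-t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha)$ and $y''=-t^{\alpha-2}E_{\alpha,\alpha-1}(-t^\alpha)$. By [11, Theorem 1.4],
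$$
E_{\alpha,\beta}(-x)=\frac{x^{-1}}{\Gamma(\beta-\alpha)}+O(x^{-2})\qquad(x\to\infty),
$$
and the leading term vanishes for $\beta=\alpha$ and $\beta=\alpha-1$. Hence
$$
|y(t)|\le \frac{C}{1+t^\alpha},\qquad t|y'(t)|+t^2|y''(t)|\le Ch(t),\qquad h(t):=\min\{t^\alpha,t^{-\alpha}\}. \tag{2.1}
$$

**Discretization.** For a grid $0=t_0<\dots<t_J=T$, put
$$
I_j:=(t_{j-1},t_j],\qquad \tau_j:=t_j-t_{j-1},\qquad r_j:=\tau_j/t_j,\qquad S_m:=\sum_{j=1}^m\tau_j^{-\alpha}.
$$
The grid is *graded* if $t_j=(j/J)^\sigma T$ with $\sigma\ge1$, in which case $1/j\le r_j\le\sigma/j$. Let $\mathcal W_\tau$ and $\mathcal W_\tau^c$ be the spaces of real piecewise constant and continuous piecewise linear functions. Let $\mathcal I_\tau$ be nodal interpolation into $\mathcal W_\tau^c$.

The PG solution is the continuous piecewise linear function $U:[0,T]\to X$ with $U(0)=u_0$, $\int_{I_j}U\in D(A)$ and
$$
\int_{I_j}\mathrm D_{0+}^\gamma U'\,dt+A\int_{I_j}U\,dt=0,\qquad 1\le j\le J. \tag{2.2}
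$$
Each step inverts $A$ plus a positive multiple of the identity, so $U$ exists and is unique for every $u_0\in X$. For $u_0\in D(A^{1/2})$ this is the scheme of [8, Section 4].

Let $Y_\lambda$ be the solution of (2.2) for the scalar problem with $A=\lambda$ and $u_0=1$. Define
$$
e_\lambda:=y_\lambda-Y_\lambda,\qquad \mathcal E_\nu(t):=\sup_{\lambda>0}\lambda^{-\nu}|e_\lambda(t)|.
$$
Expansion in eigenvectors gives
$$
\|(u-U)(t)\|_X\le\mathcal E_\nu(t)\|u_0\|_{D(A^\nu)}, \tag{2.3}
$$
and $\mathcal E_\nu(t)$ is the smallest constant for which (2.3) holds for all $A$ and $u_0$.

**Scaling.** The dilation $t\mapsto\lambda^{1/\alpha}t$ reduces $\lambda$ to $1$. It preserves $r_j$ and the grading exponent, and it replaces $t_j^\alpha$ by $\lambda t_j^\alpha$ and $S_m$ by $S_m/\lambda$. Since no constant will depend on $T$, *we take $\lambda=1$ in all lemmas and proofs* and write $y,Y,e$.

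**Lemma 2.1.** *On any grid, suppose that $\zeta\in\mathcal W_\tau^c$ satisfies*
$$
\langle\mathrm D_{0+}^\gamma\zeta'+\zeta,w\rangle_{(0,t_m)}=\langle g,w\rangle_{(0,t_m)}\qquad\forall w\in\mathcal W_\tau. \tag{2.4}
$$
*Put $F:=|\zeta(0)|+\|g\|_{L^{2/\alpha}(0,t_m)}$. Then, with all functions restricted to $(0,t_m)$,*
$$
\|\zeta\|_{L^\infty}+[\zeta']\le CF,\qquad |\langle\zeta,w\rangle_{(0,t_m)}|\le CF[w]\quad\forall w\in\mathcal W_\tau. \tag{2.5}
$$
*If $g=0$, then $\zeta(t_m)^2+2c_*[\zeta']^2=\zeta(0)^2$, with $c_*$ from Lemma A.1.*

*Proof.* For $j\le m$, testing with $w=\zeta'1_{(0,t_j)}$ gives
$$
\tfrac12\zeta(t_j)^2+c_*[w]^2=\tfrac12\zeta(0)^2+\langle g,w\rangle_{(0,t_j)}.
$$
By Hölder's inequality and Lemma A.1, the last term is at most $C\|g\|_{L^{2/\alpha}}[w]$. This yields the first estimate and the identity. The second estimate then follows from (2.4) and Lemma A.1. ∎

## 3 Error estimate on arbitrary grids

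**Theorem 3.1.** *On every grid and for every $\lambda>0$,*
$$
\|e_\lambda\|_{L^\infty(0,T)}\le C\max_{1\le j\le J}r_j^{3-\alpha}\min\{1,\lambda t_j^\alpha\}. \tag{3.1}
$$
*Consequently, for $0\le\nu\le1$,*
$$
\|u-U\|_{L^\infty(0,T;X)}\le C\max_{1\le j\le J}\Big(\frac{\tau_j}{t_j}\Big)^{3-\alpha}t_j^{\alpha\nu}\;\|u_0\|_{D(A^\nu)}. \tag{3.2}
$$
*On a graded grid,*
$$
\|u-U\|_{L^\infty(0,T;X)}\le C\sigma^{3-\alpha}T^{\alpha\nu}J^{-\min\{\sigma\alpha\nu,\,3-\alpha\}}\|u_0\|_{D(A^\nu)}. \tag{3.3}
$$

**Remark 3.1.** By (3.2) with $\nu=0$ and $\nu=1$, and by density, $U\to u$ in $L^\infty(0,T;X)$ for every $u_0\in X$ whenever $\max_j\tau_j\to0$.

The proof starts from the integrated form of the scheme. Let $K(t):=\omega(t)+t$. If $v(0)=0$, then $\int_0^t(\mathrm D_{0+}^\gamma v'+v)=(K*v')(t)$. Therefore
$$
(K*e')(t_j)=0,\qquad 1\le j\le J. \tag{3.4}
$$
We have $K'(t)=1-(a/t)^\alpha$, where $a:=(\gamma/\Gamma(1-\gamma))^{1/\alpha}<1$. Truncate $K$ at its minimum:
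$$
k(t):=K(\min\{t,a\}),\qquad q(t):=-k'(t)=\big((a/t)^\alpha-1\big)_+ .
$$
Then $k\ge\max\{\omega,k(a)\}$ and $0\le q\le|\omega'|1_{(0,a)}$. Define
$$
\mathcal Kv(t):=k(t)v(t)+\int_0^tq(t-s)\big(v(t)-v(s)\big)\,ds .
$$
Integration by parts shows that $\mathcal Kv=k*v'$ when $v(0)=0$.

The operator $\mathcal K$ obeys a **comparison principle**: if $v\in\mathcal W_\tau^c$, $v(0)\ge0$ and $\mathcal Kv(t_j)\ge0$ for $1\le j\le m$, then $v\ge0$ on $[0,t_m]$. Indeed, a negative minimum would be attained at a node, and $\mathcal Kv$ would be negative there.

Let $\eta:=y-\mathcal I_\tau y$. By the comparison principle there is a unique $\xi\in\mathcal W_\tau^c$ with $\xi(0)=0$ and
$$
\mathcal K\xi(t_j)=\epsilon_j:=\int_0^{t_j}q(t_j-s)\eta(s)\,ds,\qquad1\le j\le J. \tag{3.5}
$$
The projection error $\rho:=\eta+\xi$ then satisfies $\rho(0)=0$ and $(k*\rho')(t_j)=0$.

**Lemma 3.1.** *The function $\zeta:=\rho-e$ belongs to $\mathcal W_\tau^c$, vanishes at $0$, and satisfies (2.4) for every $m$ with*
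$$
g=p*\rho,\qquad p(t):=\alpha a^\alpha t^{-\alpha-1}1_{(a,\infty)}(t).
$$
*If $t_m\le a$, then $\zeta=0$ on $[0,t_m]$. Moreover, for $i=0,1$,*
$$
\|(1+t)^ig\|_{L^{2/\alpha}(0,t_m)}\le C\|(1+t)^i\rho\|_{L^1(0,t_m)}. \tag{3.6}
$$

*Proof.* Clearly $\zeta=\xi+Y-\mathcal I_\tau y\in\mathcal W_\tau^c$. The function $K-k$ is $C^1$, vanishes on $[0,a]$, and has second derivative $p$. By (3.4),
$$
(K*\zeta')(t_j)=\big((K-k)*\rho'\big)(t_j)=\int_0^{t_j}p*\rho\,dt .
$$
Taking differences in $j$ gives (2.4). Since $g=0$ on $(0,a)$, the second assertion follows from Lemma 2.1. Finally, $(1+t)p\in L^{2/\alpha}(0,\infty)$ and $1+t\le(1+t-s)(1+s)$, so Young's convolution inequality gives (3.6). ∎

The next two lemmas assume that, for some $\kappa\ge2$,
$$
t_j\le\kappa\max\{1,t_{j-1}\},\qquad1\le j\le J. \tag{3.7}
$$
Their constants may depend on $\kappa$.

**Lemma 3.2.** *Under (3.7), $|\eta|\le Cr_j^2h(t_j)$ on $I_j$, and*
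$$
|\epsilon_m|\le Ck(t_m)\Big(h(t_m)\max_{t_m/2<t_j\le t_m}r_j^{3-\alpha}+1_{\{t_m<2\}}\,t_m^{-1}\|\eta\|_{L^1(0,t_m)}\Big). \tag{3.8}
$$

*Proof.* We first show that
$$
|\eta(s)|\le C\tau_j(t_j-s)\,t_j^{-2}h(t_j),\qquad s\in I_j. \tag{3.9}
$$
If $t_j\le\kappa t_{j-1}$, this follows from the bound for $y''$ in (2.1). Otherwise $t_j\le\kappa$ and $\tau_j\ge t_j/2$. Then (3.9) follows from $\eta(t_j)=0$ and $|\eta'|\le Ct_j^{\alpha-1}$ on $I_j$.

Let $\bar\tau$ be the largest $\tau_j$ with $t_m/2<t_j\le t_m$. By (3.9), the part of $\epsilon_m$ coming from $s>t_m/2$ is at most
$$
Ct_m^{-2}h(t_m)\int_0^\infty x^{-\alpha}\bar\tau\min\{\bar\tau,x\}\,dx\le Ct_m^{-\gamma}h(t_m)(\bar\tau/t_m)^{3-\alpha}.
$$
The part coming from $s<t_m/2$ vanishes if $t_m\ge2$, and is at most $Ct_m^{-\alpha}\|\eta\|_{L^1(0,t_m)}$ otherwise. Since $t_m^{-\gamma}\le Ck(t_m)$, this proves (3.8). ∎

**Lemma 3.3.** *Assume (3.7). Let $\beta:=\max\{3-2\alpha,0\}$ and $0\le\mu\le2\alpha$. Let $w_0,\dots,w_J>0$ satisfy $w_{j-1}\le(1+\beta r_j)w_j$. If*
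$$
|\epsilon_j|\le k(t_j)\,w_j(1+t_j)^{-\mu}\qquad\text{for all } j\ge1,
$$
*then $|\xi(t_j)|\le Cw_j(1+t_j)^{-\mu}$ for all $j$.*

*Proof.* Define $b\in\mathcal W_\tau^c$ by $b(t_j):=w_j(T_0+t_j)^{-\mu}$, where $T_0\ge1$ is to be chosen. By (3.7), $\tau_j/(T_0+t_{j-1})\le\kappa$. Hence
$$
\frac{b(t_{j-1})}{b(t_j)}\le(1+\beta r_j)\Big(1+\frac{C\tau_j}{T_0}\Big)\le1+\tau_j\Big(\frac\beta{t_j}+c_0\Big),\qquad c_0:=\frac{2C}{T_0}.
$$
On an interval $I_j$ where $b$ decreases we have $b\ge b(t_j)$. It follows that $b'(t)\ge-(\beta/t+c_0)b(t)$ almost everywhere, and so
$$
b(s)\le b(t)\,(t/s)^\beta e^{c_0(t-s)},\qquad0<s<t.
$$

By homogeneity,
$$
\int_0^t|\omega'(t-s)|\big((t/s)^\beta-1\big)ds=\vartheta\,\omega(t),\qquad\vartheta:=\gamma\int_0^1\frac{x^{-\beta}-1}{(1-x)^{1+\gamma}}\,dx.
$$
The number $\vartheta$ increases strictly with $\beta$. For $\beta=1-\gamma$ it would equal $\big[(x^\gamma-1)(1-x)^{-\gamma}\big]_0^1=1$. Our $\beta$ is smaller than $1-\gamma$, so $\vartheta<1$.

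For $c_0\le1$ we also have
$$
\int_0^tq(t-s)(t/s)^\beta\big(e^{c_0(t-s)}-1\big)ds\le Cc_0\int_{(t-a)_+}^t(t-s)^{-\gamma}(t/s)^\beta ds\le Cc_0 .
$$
Therefore $\mathcal Kb\ge\big((1-\vartheta)k-Cc_0\big)b$. Since $k\ge k(a)>0$, we can fix $T_0=T_0(\alpha,\kappa)$ so that $\mathcal Kb\ge\frac12(1-\vartheta)kb$. The comparison principle, applied to $Cb\pm\xi$, completes the proof. ∎

**Proof of Theorem 3.1.** Let $\delta:=\max_jr_j^{3-\alpha}\min\{1,t_j^\alpha\}$. If (3.7) fails for $\kappa=2$, then $t_j>1$ and $r_j>1/2$ for some $j$. In that case $\delta\ge1/4$, and (3.1) follows from (2.1) and $|Y|\le1$.

Suppose now that (3.7) holds with $\kappa=2$. Since $r_j\le1$ and $h(t)=\min\{1,t^\alpha\}\min\{1,t^{-\alpha}\}$, Lemma 3.2 gives
$$
|\eta(t)|\le C\delta(1+t)^{-\alpha},\qquad|\epsilon_m|\le C\delta\,k(t_m)(1+t_m)^{-\alpha}.
$$
Apply Lemma 3.3 with constant $w_j$ and $\mu=\alpha$. As $1+t_j\le3(1+t_{j-1})$, we obtain
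$$
|\rho(t)|\le C\delta(1+t)^{-\alpha},\qquad0\le t\le T .
$$
Because $\alpha>1$, it follows that $\|\rho\|_{L^1(0,T)}\le C\delta$. Lemmas 3.1 and 2.1 then give $\|\zeta\|_{L^\infty(0,T)}\le C\delta$, which proves (3.1).

Estimate (3.2) follows from (2.3) and $\min\{1,x\}\le x^\nu$. Estimate (3.3) follows from $r_j\le\sigma/j$. ∎

## 4 Lower bounds on arbitrary grids

**Theorem 4.1.** *There are constants $c_1,C_1>0$, depending only on $\alpha$, such that on every grid and for every $1\le m\le J$,*
$$
e_\lambda(t_m)\ge c\,\lambda t_m^\alpha\,m^{\alpha-3}\qquad\text{if }\lambda t_m^\alpha\le c_1, \tag{4.1}
$$
$$
|e_\lambda(t_m)|\ge1/4\qquad\text{if }\lambda\ge C_1S_m. \tag{4.2}
$$
*Consequently, for $0\le\nu\le1$,*
$$
\mathcal E_\nu(t_m)\ge c\big(t_m^{\alpha\nu}m^{\alpha-3}+S_m^{-\nu}\big). \tag{4.3}
$$

**Remark 4.1.** Taking $m=1$ and $m=J$ shows that the rate in (3.3) is sharp for all $\sigma$ and $\nu$. The case $m=J$ also shows that no choice of grid gives a rate better than $J^{\alpha-3}$.

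If $\sup_n\lambda_{n+1}/\lambda_n<\infty$ and $\lambda_0t_m^\alpha\le c_1$, the relevant values of $\lambda$ can be chosen among the eigenvalues of $A$. Then (4.3) holds for this fixed operator, with a constant that also depends on that supremum.

For the proof, put
$$
G(t):=-y''(t)=\sum_{n\ge0}\frac{(-1)^nt^{\alpha n+\alpha-2}}{\Gamma(\alpha n+\alpha-1)}.
$$
The equation for $y$ reads $K*y'=-t$, and differentiation gives $K*G=1$. By the series, we can fix $0<a_0\le a/2$ such that $G(t)\ge ct^{\alpha-2}$ and $G''\ge0$ on $(0,a_0]$. On this interval we also have $k=K$ and $q(t)\ge ct^{-\alpha}$.

**Lemma 4.1.** *Let $t_m\le a_0$ and $1\le j\le m$. There is a continuous piecewise linear function $b_j$ on $[0,t_m]$ such that $b_j(0)=0$ and*
$$
\mathcal Kb_j(t_j)\le C\tau_j^{2-\alpha},\qquad\mathcal Kb_j(t_i)\le0\quad(1\le i\le m,\ i\ne j),\qquad b_j(t_m)\ge ct_m^{\alpha-2}\tau_j^{3-\alpha}.
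$$

*Proof.* Define
$$
f(t):=1_{I_j}(t)\int_0^{t-t_{j-1}}k,\qquad v:=G*f,\qquad b_j:=\mathcal I_\tau v.
$$
Since $f$ has bounded variation, $v$ is absolutely continuous.

On $[0,t_j]$ we have $f=K*1_{(t_{j-1},\infty)}$, and hence $v=(t-t_{j-1})_+=b_j$. Thus $\mathcal Kb_j(t_i)=0$ for $i<j$, and $\mathcal Kb_j(t_j)=f(t_j)\le C\tau_j^{2-\alpha}$.

On $(t_j,t_m]$ the function $v$ is smooth and convex, and $\mathcal Kv=(K*G*f)'=f=0$. Convexity gives $b_j\ge v$, with equality at the nodes. Hence $\mathcal Kb_j(t_i)\le\mathcal Kv(t_i)=0$ for $i>j$.

Finally, $b_j(t_m)=v(t_m)\ge ct_m^{\alpha-2}\int_{I_j}f\ge ct_m^{\alpha-2}\tau_j^{3-\alpha}$. ∎

**Proof of Theorem 4.1.** Take $c_1:=a_0^\alpha$ and let $t_m\le a_0$. Since $y''\le-ct_m^{\alpha-2}$ on $(0,t_m]$, we have
$$
\eta(s)\ge ct_m^{\alpha-2}(s-t_{j-1})(t_j-s),\qquad s\in I_j,\quad j\le m.
$$
Hence $\epsilon_j\ge ct_m^{\alpha-2}\tau_j^{3-\alpha}$. Lemma 4.1 and the comparison principle give $\xi\ge ct_m^{\alpha-2}\sum_{j\le m}\tau_jb_j$. By Lemma 3.1 and Hölder's inequality,
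$$
e(t_m)=\xi(t_m)\ge ct_m^{2\alpha-4}\sum_{j=1}^m\tau_j^{4-\alpha}\ge ct_m^\alpha m^{\alpha-3}.
$$
This is (4.1).

Next, $|Y|\le1$ implies $|Y'|\le2/\tau_j$ on $I_j$. By Lemma 2.1 and (A.2),
$$
1-Y(t_m)^2=2c_*[Y'1_{(0,t_m)}]^2\le CS_m .
$$
Also $|y(t_m)|\le Ct_m^{-\alpha}\le CS_m$. So for small $S_m$ we have $|Y(t_m)|\ge1/2$ and $|y(t_m)|\le1/4$, which is (4.2).

The choices $\lambda=c_1t_m^{-\alpha}$ and $\lambda=C_1S_m$ give (4.3). ∎

## 5 Nodal error on graded grids

In this section the grid is graded, and constants may depend on $\alpha$ and $\sigma$. From $\tau_j\asymp t_j/j$ we obtain
$$
t_m^\alpha S_m\asymp\begin{cases}m^{1+\alpha},&1\le\sigma<1+1/\alpha,\\ m^{1+\alpha}\log(2m),&\sigma=1+1/\alpha,\\ m^{\sigma\alpha},&\sigma>1+1/\alpha.\end{cases} \tag{5.1}
$$

**Theorem 5.1.** *For all $\sigma\ge1$, $0\le\nu\le1$ and $1\le m\le J$,*
$$
\mathcal E_\nu(t_m)\asymp t_m^{\alpha\nu}m^{\alpha-3}+S_m^{-\nu}. \tag{5.2}
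$$

**Remark 5.1.** On a uniform grid, (5.2) gives the sharp estimate
$$
\|(u-U)(T)\|_X\le CT^{\alpha\nu}J^{-\min\{(1+\alpha)\nu,\,3-\alpha\}}\|u_0\|_{D(A^\nu)},
$$
with no condition linking the time step to the spectrum of $A$. Order $3-\alpha$ at the final time therefore holds uniformly in $A$ exactly when $\nu\ge(3-\alpha)/(1+\alpha)$. This complements [7], where $\nu=0$ is allowed under a mesh-ratio condition.

The main step is a decay estimate. The accumulated damping up to time $t_m$ is measured by
$$
\Lambda_m:=\sum_{j=1}^m\min\{\tau_j,\tau_j^{-\alpha}\}.
$$

**Lemma 5.1.** *If $\zeta\in\mathcal W_\tau^c$ satisfies (2.4), then*
$$
(1+\Lambda_m)|\zeta(t_m)|\le C\big(|\zeta(0)|+\|(1+t)g\|_{L^{2/\alpha}(0,t_m)}\big).
$$

*Proof.* **Step 1: grouping the steps.** Put $s_0:=0$, and let $s_i=t_{j(i)}$ be the first node in $[s_{i-1}+1,t_m]$, as long as there is one. This produces $s_0<\dots<s_n$ with $t_m-s_n<1$. Set
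$$
B_i:=(s_{i-1},s_i),\qquad L_i:=|B_i|\ge1,\qquad d_i:=L_i^{-\alpha}.
$$
We claim that
$$
L_l\asymp L_i\quad(i/2\le l\le2i),\qquad\Lambda_m\le C\Big(1+\sum_{i=1}^{n-1}d_i\Big). \tag{5.3}
$$

The steps are nondecreasing, $\tau_{2j}\le C\tau_j$, and $L_i\asymp\max\{1,\tau_{j(i)}\}$. Let $i\le l\le2i$. Let $j_*$ be the larger of $j(i)$ and the last index $j\le m$ with $\tau_j<1$, if there is one. Each block contains at most one step of length at least $1$, so $j(l)\le j_*+i\le2j_*$. Hence
$$
\tau_{j(l)}\le C\tau_{j_*}\le C\max\{1,\tau_{j(i)}\},
$$
which proves the first claim.

A block either is a single step or has length at most $C$. In both cases it contributes at most $Cd_i$ to $\Lambda_m$, and the second claim follows. By (5.3) and Lemma 2.1, we may assume that $n\ge2$.

**Step 2: an averaged energy bound.** Let $v$ be continuous and piecewise linear on $[0,t_m]$, and suppose that $v$ satisfies (2.5) for some $F$. Extend $v$ continuously by constants to $\mathbb R$, and put
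$$
M_i(v):=v(s_i)^2+\int_{\mathbb R}\frac{|v(t)-v(s_i)|^2}{|t-s_i|^{1+\alpha}}\,dt .
$$
We show that
$$
\sum_{i=1}^{n-1}d_iM_i(v)\le CF^2. \tag{5.4}
$$

Let $\bar v_i$ be the mean of $v$ on $B_i$, and take $w=\sum_iL_i^\gamma\bar v_i1_{B_i}$ in (2.5). Then $\langle v,w\rangle_{(0,t_m)}=\sum_iL_i^\alpha\bar v_i^2$, while $[w]^2\le C\sum_iL_i^\alpha\bar v_i^2$ by (A.2). Thus
$$
\sum_i\bar v_i^2\le\sum_iL_i^\alpha\bar v_i^2\le CF^2.
$$
Apply Lemma A.2 on each $\Omega_i:=(s_{i-1},s_{i+1})$ and sum over $i$. These intervals overlap at most twice, and $L_i\asymp L_{i+1}$. With $z_l:=\|v\|_{L^\infty(B_l)}$, we obtain
$$
\sum_{l=1}^nd_lz_l^2+\sum_{i=1}^{n-1}\int_{\Omega_i}\frac{|v(t)-v(s_i)|^2}{|t-s_i|^{1+\alpha}}\,dt\le CF^2. \tag{5.5}
$$

It remains to treat the integral outside $\Omega_i$. For $l\ne i,i+1$, the distance from $s_i$ to $B_l$ is at least $(1+|l-i|)/3$. A point that lies outside all the blocks with $i/2\le l\le\min\{2i,n\}$ is at distance at least $\min\{i/2,\,n-i\}$ from $s_i$. Using $|v|\le CF$ at such points, we get
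$$
v(s_i)^2+\int_{\mathbb R\setminus\Omega_i}\frac{|v(t)-v(s_i)|^2}{|t-s_i|^{1+\alpha}}\,dt\le C\sum_{i/2\le l\le\min\{2i,n\}}\frac{z_l^2}{(1+|l-i|)^\alpha}+CF^2\big(i^{-\alpha}+(n-i)^{-\alpha}\big).
$$
Multiply by $d_i$ and sum over $i$. We have $d_i\le1$, and $d_i\le Cd_l$ for the indices $l$ that occur. Since $\alpha>1$, (5.5) now yields (5.4).

**Step 3: duality.** Let $V$ be the continuous piecewise linear function on $[0,t_m]$ with $V(t_m)=1$ and
$$
\langle-\mathrm D_{t_m-}^\gamma V'+V,w\rangle_{(0,t_m)}=0\qquad\forall w\in\mathcal W_\tau. \tag{5.6}
$$
Its reflection $V(t_m-t)$ solves the homogeneous scheme on the reflected grid. By Lemma 2.1, $V$ satisfies (2.5) with $F=1$. Thus (5.4) applies to both $\zeta$ and $V$.

Test (2.4) with $V'1_{(s_i,t_m)}$, test (5.6) with $\zeta'1_{(s_i,t_m)}$, and add. By the adjoint relation in Lemma A.1,
$$
\zeta(t_m)=\zeta(s_i)V(s_i)-H_i+\langle g,V'\rangle_{(s_i,t_m)}, \tag{5.7}
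$$
where
$$
H_i:=\int_{s_i}^{t_m}\int_0^{s_i}\omega'(t-s)\,\zeta'(s)V'(t)\,ds\,dt .
$$
Extend $\zeta$ and $V$ by constants and integrate by parts in each variable:
$$
H_i=-\int_{s_i}^\infty\int_{-\infty}^{s_i}\omega'''(t-s)\big(\zeta(s)-\zeta(s_i)\big)\big(V(t)-V(s_i)\big)\,ds\,dt .
$$
These integrals converge absolutely, because both functions are bounded and Lipschitz and $\alpha<2$. Since $|\omega'''(x)|=Cx^{-\alpha-2}$, the Cauchy–Schwarz inequality gives
$$
|\zeta(s_i)V(s_i)|+|H_i|\le CM_i(\zeta)^{1/2}M_i(V)^{1/2}.
$$

Multiply (5.7) by $d_i$ and sum over $1\le i<n$. Using (5.4) and $\sum_{s_i<t}d_i\le t$, we find
$$
|\zeta(t_m)|\sum_{i=1}^{n-1}d_i\le C\big(|\zeta(0)|+\|g\|_{L^{2/\alpha}(0,t_m)}\big)+\|tg\|_{L^{2/\alpha}(0,t_m)}\|V'\|_{L^{2/(2-\alpha)}(0,t_m)} .
$$
The last norm is at most $C[V']\le C$. Together with (5.3) and Lemma 2.1, this proves the lemma. ∎

**Lemma 5.2.** *Let $1\le\sigma\le2$ and $t_1\le1$, and put $N:=t_1^{-1/\sigma}$. Then*
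$$
|e(t_m)|\le Cm^{\alpha-3}h(t_m)+C\,1_{\{t_m>a\}}\frac{N^{\alpha-3}}{1+\Lambda_m}. \tag{5.8}
$$

*Proof.* Condition (3.7) holds with $\kappa=2^\sigma$, so $|\eta|\le Cj^{-2}h(t_j)$ on $I_j$. Because $\sigma(1+\alpha)>2$,
$$
\|\eta\|_{L^1(0,t_m)}\le C\sum_{j\le m}j^{-3}t_j^{1+\alpha}\le Cm^{-2}t_m^{1+\alpha}.
$$
Hence (3.8) gives $|\epsilon_m|\le Ck(t_m)m^{\alpha-3}h(t_m)$.

Put $\theta:=3-\alpha-\sigma\alpha$ and $w_j:=t_1^\alpha(j+1)^{-\theta}$, so that
$$
w_j(1+t_j)^{-2\alpha}\asymp j^{\alpha-3}h(t_j),\qquad j\ge1.
$$
If $\theta\le0$, then $w_j$ is nondecreasing. If $\theta>0$, then $\theta\le\beta<1$ and $w_{j-1}/w_j\le1+\theta/j\le1+\beta r_j$. In either case Lemma 3.3 applies with $\mu=2\alpha$ and yields
$$
|\rho|\le Cj^{\alpha-3}h(t_j)\quad\text{on }I_j .
$$
Since $t_j=(j/N)^\sigma$, it follows that
$$
\|(1+t)\rho\|_{L^1(0,t_m)}\le CN^{\alpha-3}\Big(\sum_{j\le N}\frac1j\Big(\frac jN\Big)^{\sigma(1+\alpha)+\alpha-3}+\sum_{j>N}\frac1j\Big(\frac jN\Big)^{\sigma(2-\alpha)+\alpha-3}\Big).
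$$
The first exponent is at least $2\alpha-2>0$, and the second is at most $1-\alpha<0$. Both sums are therefore bounded. Now (5.8) follows from $e=\rho-\zeta$ and Lemmas 3.1 and 5.1. ∎

**Proof of Theorem 5.1.** The lower bound is (4.3). By scaling, the upper bound amounts to
$$
|e(t_m)|\le C\big(t_m^{\alpha\nu}m^{\alpha-3}+S_m^{-\nu}\big). \tag{5.9}
$$
If $\sigma>1+1/\alpha$, then $S_m\asymp t_1^{-\alpha}$. Theorem 3.1 on $[0,t_m]$ gives
$$
|e(t_m)|\le C\max_{j\le m}j^{\alpha-3}t_j^{\alpha\nu}=C\max\{t_1^{\alpha\nu},\,m^{\alpha-3}t_m^{\alpha\nu}\},
$$
which is (5.9). From now on let $\sigma\le1+1/\alpha$.

If $t_1>1$, then $\Lambda_m=S_m\le m\le t_m$. Lemma 5.1, applied to $Y$, and (2.1) give
$$
|e(t_m)|\le|Y(t_m)|+|y(t_m)|\le \frac{C}{1+S_m}\le CS_m^{-\nu}.
$$

Let $t_1\le1$. In view of (5.8) and $h(t)\le t^{\alpha\nu}$, it suffices to bound $Z:=N^{\alpha-3}/(1+\Lambda_m)$ when $t_m>a$. There are two cases.

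*Case 1: $\tau_m\le1$.* Here $\Lambda_m=t_m\le m$, and
$$
Z\le m^{\alpha-3}t_m^{(3-\alpha)/\sigma-1}\le Cm^{\alpha-3}t_m^{2-\alpha}.
$$
If $\alpha\nu\ge2-\alpha$, this is at most $Cm^{\alpha-3}t_m^{\alpha\nu}$. Otherwise $\nu<(2-\alpha)/\alpha<1$, and (5.1) gives
$$
Z\le \frac Cm\Big(\frac{t_m}m\Big)^{2-\alpha}\le C\big(m\log(2m)\big)^{-\nu}\Big(\frac{t_m}m\Big)^{\alpha\nu}\le CS_m^{-\nu}.
$$

*Case 2: $\tau_m>1$.* Let $n<m$ be the last index with $\tau_n\le1$. Then $\tau_n\asymp1$, so $t_n\asymp n$ and $n^{\sigma-1}\asymp N^\sigma$. By (5.1), $S_n\le Cn$ if $\sigma<1+1/\alpha$, and $S_n\le Cn\log(2n)\le CnN$ if $\sigma=1+1/\alpha$. In both cases
$$
\Lambda_m=t_n+S_m-S_n\ge cS_m/N .
$$
Since $N\ge1$ and $N^{\alpha-3}\le1/N$, we obtain $Z\le C/(1+S_m)\le CS_m^{-\nu}$.

This proves (5.9) in all cases. ∎

## 6 Conclusions

For the PG discretization of (1.1), we have proved a maximum-norm error estimate without any assumption on the temporal grid. On graded grids the worst-case error is known up to constants at every node, for all $\sigma\ge1$ and $0\le\nu\le1$. For $0<\nu\le1$, the optimal order $3-\alpha$ holds uniformly in time and in $A$ exactly when $\sigma\ge(3-\alpha)/(\alpha\nu)$.

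We do not claim that (3.2) is attained on each individual irregular grid, nor that the constants stay bounded as $\alpha\to1$ or $\alpha\to2$. Source terms and nonzero initial velocities are not treated.

## Appendix A. Fractional Sobolev inequalities

**Lemma A.1.** *There is $c_*>0$, depending only on $\alpha$, such that for all step functions $v,w$ on $(0,b)$,*
$$
\begin{gathered}
\langle\mathrm D_{0+}^\gamma v,w\rangle_{(0,b)}=\langle v,\mathrm D_{b-}^\gamma w\rangle_{(0,b)},\qquad|\langle\mathrm D_{0+}^\gamma v,w\rangle_{(0,b)}|\le C[v][w],\\
\langle\mathrm D_{0+}^\gamma v,v\rangle_{(0,b)}=c_*[v]^2,\qquad\|v\|_{L^{2/(2-\alpha)}}\le C[v].
\end{gathered} \tag{A.1}
$$
*For disjoint intervals $B_i$ and real numbers $x_i$,*
$$
\Big[\sum_ix_i1_{B_i}\Big]^2\le C\sum_ix_i^2|B_i|^{1-\gamma}. \tag{A.2}
$$

*Proof.* The first three relations follow from Plancherel's theorem, as in [3]. The symbol of $\mathrm D_{0+}^\gamma$ is $(\mathrm ix)^\gamma$, whose real part is $\cos(\gamma\pi/2)|x|^\gamma$, and $[v]^2$ is a constant multiple of $\int|x|^\gamma|\hat v(x)|^2dx$. The fourth relation is the fractional Sobolev inequality [2, Theorem 6.5].

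The left side of (A.2) is at most
$$
4\sum_ix_i^2\int_{B_i}\int_{\mathbb R\setminus B_i}|t-s|^{-1-\gamma}\,ds\,dt=C\sum_ix_i^2|B_i|^{1-\gamma}. \qquad∎
$$

**Lemma A.2.** *Let $\Omega$ be an interval of length $L$, let $s_*$ be an interior point, and let $v$ be continuous and piecewise linear on $\Omega$. Let $\bar v_-$ and $\bar v_+$ be the means of $v$ on the two components of $\Omega\setminus\{s_*\}$. Put*
$$
\mathcal N:=\int_\Omega\int_\Omega\frac{|v'(t)-v'(s)|^2}{|t-s|^{1+\gamma}}\,ds\,dt .
$$
*Then*
$$
L^{-\alpha}\|v\|_{L^\infty(\Omega)}^2+\int_\Omega\frac{|v(t)-v(s_*)|^2}{|t-s_*|^{1+\alpha}}\,dt\le C\big(\mathcal N+L^{-\alpha}(\bar v_-^2+\bar v_+^2)\big).
$$

*Proof.* By scaling, assume that $L=1$. The function $v'$ differs from its mean by at most $\mathcal N^{1/2}$ in $L^2(\Omega)$. So there is an affine function $\ell$ with
$$
\|v-\ell\|_{L^\infty}+\|(v-\ell)'\|_{L^2}\le2\mathcal N^{1/2}.
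$$
The means of $\ell$ on the two components are its values at two points a distance $1/2$ apart. These means are at most $|\bar v_\pm|+2\mathcal N^{1/2}$ in modulus. Hence
$$
\|v\|_{L^\infty(\Omega)}^2+\|v'\|_{H^{\gamma/2}(\Omega)}^2\le C(\mathcal N+\bar v_-^2+\bar v_+^2).
$$
The fractional Hardy inequality [4] states that $\int_{\mathbb R}|w|^2|t|^{-\gamma}dt\le C\|w\|_{H^{\gamma/2}(\mathbb R)}^2$ for $0<\gamma<1$. We apply it to an extension of $v'$, after the classical weighted Hardy inequality:
$$
\int_\Omega\frac{|v(t)-v(s_*)|^2}{|t-s_*|^{2+\gamma}}\,dt\le C\int_\Omega\frac{|v'(t)|^2}{|t-s_*|^\gamma}\,dt\le C\|v'\|_{H^{\gamma/2}(\Omega)}^2 .
$$
The last two displays prove the lemma. ∎
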